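\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\begin{center}
{\Large \bf Sum Rules for the Tensor Charge\\
and the Structure Function $h_1^D(x)$ of the Deuteron.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The nuclear effects in the deuteron tensor charge and in $h_1^D(x)$ are
expressed through those in the helicity distribution, with the wave function
eliminated. In the covariant convolution approximation with positive-energy
nucleons, $g_T^D/g_T^N=(M_D/m)R_0-R_1$ to all orders in the nucleon velocity,
where $R_{0,1}$ are the deuteron-to-nucleon ratios of the two lowest helicity
moments. An exact light-front counterpart, optimal bounds and the correction
from negative-energy waves are also derived.
\end{abstract}

\section{Introduction}

The transversity distribution $h_1^N(x)$~\cite{rs,jj} and its integral, the
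tensor charge $g_T^N$, are becoming objects of precision studies. There are
two reasons for this. First, global analyses now determine them well enough
for a comparison with lattice QCD~\cite{jam}, and lattice calculations have
reached the lightest nuclei~\cite{npl}. Second, the tensor charges fix the
contribution of the quark electric dipole moments to that of the nucleon.

The flavor separation relies on deuteron data~\cite{compass}, and hence on a
calculation of the nuclear effects. Umnikov, He and Khanna~\cite{uhk} made
such a calculation with one numerical solution of the Bethe-Salpeter equation.
They found that the tensor and axial charges are renormalized by the factors
$0.9208$ and $0.9215$, and estimated the range of the former over models as
$0.93\pm0.015$. The light-front convolution for transversity was later
developed by Cosyn and Pire~\cite{cp}. The most complete treatment is that of
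Cosyn and Weiss~\cite{cw1,cw2}, which includes sum rules for the longitudinal
and transverse polarizations of the bound nucleon. In all these works the
nuclear factors have to be computed from a chosen wave function.

In this letter we eliminate the wave function. We show that the nuclear
modification of the helicity distribution determines both $g_T^D/g_T^N$ and
the entire convolution kernel for $h_1^D$. This holds for arbitrary S and D
waves and to all orders in the nucleon velocity, in both the covariant and the
light-front formulations. The closest ideas known to us come from quark
models. Schmidt and Soffer~\cite{ss} related the tensor and axial charges by
the Melosh rotation. Their relation needs the nonrelativistic spin content as
an input and does not allow for a D wave. The covariant parton
model~\cite{etz} relates transversity to helicity for unbound partons, using
the free Dirac equation and rotational symmetry. We apply these two tools to a
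bound nucleon and combine them with the energy balance that underlies Koltun's
sum rule~\cite{kol}.

\section{Basic formulae}

We work in the deuteron rest frame and assume isospin symmetry. The deuteron
and nucleon masses are $M_D$ and $m$. The struck nucleon has the momentum
$p_1=(p_1^0,{\bf p})$ and the spectator has $p_2=(M_D-p_1^0,-{\bf p})$. In the
impulse approximation, without off-shell deformation of the nucleon, the
helicity and transversity distributions per nucleon are
\begin{equation}
\Delta q^D(x)=\int\frac{dy}{|y|}\,G(y)\,\Delta q^N\!\left(\frac xy\right),
\qquad
h_1^D(x)=\int\frac{dy}{|y|}\,H(y)\,h_1^N\!\left(\frac xy\right).
\label{conv}
\end{equation}
Here $N$ is the average of the proton and neutron, $x$ is the quark plus
momentum in units of $m$, and negative $x$ describes antiquarks. Consequently,
\begin{equation}
R_n\equiv\frac{\int dx\,x^n\Delta q^D}{\int dx\,x^n\Delta q^N}
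=\int dy\,y^nG(y),\qquad
R_T\equiv\frac{g_T^D}{g_T^N}=\int dy\,H(y).
\label{mom}
\end{equation}
These ratios do not depend on the scale, and $R_0$ is the ratio of the axial
charges.

Let $\Psi_{\bf n}$ be the Bethe-Salpeter amplitude with spin projection $+1$
along ${\bf n}$. For a Dirac matrix $O$, which may depend on the momenta,
define
\begin{equation}
\langle O\rangle_{\bf n}={\cal N}\int d^4p_1\,
{\sf Tr}\left\{\bar\Psi_{\bf n}\gamma^0O\,\Psi_{\bf n}(\hat p_2-m)\right\},
\qquad \langle1\rangle_{\bf n}=1 .
\end{equation}
We use $\beta=\gamma^0$ and $\boldsymbol\alpha=\gamma_5\boldsymbol\Sigma$. The
twist-two vertices are $\gamma^+\gamma_5$ and $\gamma^+\gamma^1\gamma_5$, with
$\gamma^+=\gamma^0+\gamma^3$. They give
\begin{align}
G(y)&=\left\langle(\Sigma_z+\gamma_5)\,
\delta\!\left(y-\frac{p_1^0+p_z}{m}\right)\right\rangle_{z},
\label{G}\\
H(y)&=\left\langle(1+\alpha_z)\beta\Sigma_x\,
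\delta\!\left(y-\frac{p_1^0+p_z}{m}\right)\right\rangle_{x}.
\label{H}
\end{align}

By parity, $O({\bf p})$ and $\beta O(-{\bf p})\beta$ have the same average.
The terms $\gamma_5$ and $\alpha_z\beta\Sigma_x$ therefore drop out of the
integrals over $y$. Using also rotational invariance, we get
\begin{equation}
R_0=\langle\Sigma_z\rangle_z,\qquad R_T=\langle\beta\Sigma_z\rangle_z .
\label{ch}
\end{equation}
These are the two matrix elements computed in ref.~\cite{uhk}.

Now we weight $G$ with the plus momentum of the {\em spectator},
\begin{equation}
\xi\equiv\frac{M_D}{m}-y=\frac{p_2^0-p_z}{m}.
\end{equation}
In the product $(p_2^0-p_z)(\Sigma_z+\gamma_5)$ the terms $p_2^0\gamma_5$ and
$p_z\Sigma_z$ are odd under parity. Hence
\begin{equation}
\frac{M_D}{m}R_0-R_1=\int dy\,\xi\,G(y)
=\frac1m\left\langle p_2^0\Sigma_z-p_z\gamma_5\right\rangle_z .
\label{xi}
\end{equation}
The free Dirac Hamiltonian
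${\cal H}=\boldsymbol\alpha\cdot{\bf p}+\beta m$ obeys
\begin{equation}
\tfrac12\{{\cal H},\Sigma_z\}=p_z\gamma_5+m\beta\Sigma_z .
\end{equation}
Eliminating $p_z\gamma_5$ from eq.~(\ref{xi}), we obtain
\begin{equation}
R_T=\frac{M_D}{m}R_0-R_1-\Delta,\qquad
\Delta=\frac1{2m}\left\langle\{p_2^0-{\cal H},\Sigma_z\}\right\rangle_z .
\label{master}
\end{equation}
This identity holds for every Bethe-Salpeter amplitude for which the moments
converge.

By the {\em positive-energy convolution} we mean the following standard
approximation. The spectator is on its mass shell,
$p_2^0=E\equiv\sqrt{m^2+{\bf p}^2}$, and only the positive-energy (S and D)
waves of the struck nucleon are kept. The struck nucleon is still off its mass
shell, since $p_1^0=M_D-E$. In this approximation ${\cal H}$ equals $E$ on
either side of $\Sigma_z$, so that $\Delta=0$. We arrive at our main result:
\begin{equation}
\boxed{\;
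\frac{g_T^D}{g_T^N}=
\frac{M_D}{m}\,\frac{\int dx\,\Delta q^D(x)}{\int dx\,\Delta q^N(x)}
-\frac{\int dx\,x\,\Delta q^D(x)}{\int dx\,x\,\Delta q^N(x)}\;}
\label{sr}
\end{equation}
A chiral-odd ratio is thus given by two chiral-even ones and the masses. The
D-wave depolarization, the Fermi motion, the binding and the relativistic spin
effects are all included without expansion.

If $G$ is supported at $y>0$, the two ratios in eq.~(\ref{sr}) are also those
of the two lowest moments of the leading-twist $g_1$. Negative $y$ requires
$|{\bf p}|>(M_D^2-m^2)/2M_D\simeq0.70$~GeV. When this tail is kept, the second
ratio for $g_1$ is $\int dy\,|y|G$ instead of $R_1$.

\section{Analytical calculations}

We now turn to the kernels themselves. The conditions of the calculation are:
\begin{enumerate}
\item The radial functions $u(p)$ and $w(p)$, $p=|{\bf p}|$, are real and
satisfy $\int p^2dp\,(u^2+w^2)=1$ and $\langle p^4\rangle<\infty$. Otherwise
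they are arbitrary.
\item We begin with the positive-energy convolution. The light-front
formulation and the negative-energy waves are treated afterwards.
\item No expansion in $p/m$ is made unless a remainder is indicated.
\end{enumerate}
We write $\epsilon=E/m$, $q=p/m$, ${\bf v}={\bf p}/E$, $c=p_z/p$ and
$s^2=1-c^2$. A bar denotes the average $\frac12\int_{-1}^1dc$. The labels
$\parallel$ and $\perp$ refer to the direction $\hat{\bf p}$.

The wave function is
$\psi=(4\pi)^{-1/2}[u-wS_{12}(\hat{\bf p})/\sqrt8\,]\chi$, where $\chi$ is a
triplet spinor. The tensor operator $S_{12}$ equals $-4$ and $2$ for the spin
projections $0$ and $\pm1$ on $\hat{\bf p}$. If $\chi$ is represented by its
polarization vector ${\bf e}$, then $\sqrt{4\pi}\,\psi$ is represented by
$a\,{\bf e}_\parallel+b\,{\bf e}_\perp$, with
\begin{equation}
a=u+\sqrt2\,w,\qquad b=u-w/\sqrt2,\qquad a^2+2b^2=3(u^2+w^2).
\end{equation}
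In a triplet state the polarization of either nucleon is
${\bf n}=-i\,{\bf e}^*\times{\bf e}$. Therefore
\begin{equation}
4\pi\,\psi^\dagger\boldsymbol\sigma\psi
=L\,{\bf n}_\parallel+T\,{\bf n}_\perp,\qquad L=b^2,\quad T=ab .
\label{spin}
\end{equation}
The normalized spinors with ${\cal H}U_\pm=\pm EU_\pm$ are
\begin{equation}
U_+=\begin{pmatrix}\cos\frac\theta2\\[1mm]
\boldsymbol\sigma\cdot\hat{\bf p}\,\sin\frac\theta2\end{pmatrix},\qquad
U_-=\begin{pmatrix}-\sin\frac\theta2\\[1mm]
\boldsymbol\sigma\cdot\hat{\bf p}\,\cos\frac\theta2\end{pmatrix},
\end{equation}
where $\sin\theta=v$ and $\cos\theta=1/\epsilon$. Direct multiplication gives
\begin{align}
U_+^\dagger\boldsymbol\Sigma U_+
&=\boldsymbol\sigma_\parallel+\boldsymbol\sigma_\perp/\epsilon,&
U_+^\dagger\gamma_5U_+&=\boldsymbol\sigma\cdot{\bf v},\nonumber\\
U_+^\dagger\beta\boldsymbol\Sigma U_+
&=\boldsymbol\sigma_\parallel/\epsilon+\boldsymbol\sigma_\perp,&
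U_+^\dagger\alpha_z\beta\Sigma_xU_+&=v_z\sigma_x-v_x\sigma_z .
\end{align}
After the azimuthal integration, eqs.~(\ref{G}) and (\ref{H}) become
\begin{gather}
G=\int p^2dp\;\overline{\rho_G\,\delta(\xi-\epsilon+qc)},\qquad
H=\int p^2dp\;\overline{\rho_H\,\delta(\xi-\epsilon+qc)},
\label{ker}\\
\rho_G=L\,(c^2+vc)+\frac{T s^2}{\epsilon},\qquad
\rho_H=\frac{L s^2}{2\epsilon}+T\left(1+vc-\frac{s^2}2\right).
\label{rho}
\end{gather}
Up to normalization, $\epsilon\rho_G$ is the covariant helicity amplitude of
Melnitchouk, Piller and Thomas, eqs.~(7) and (8) of ref.~\cite{mpt}, with the
P waves omitted. The charges are
\begin{equation}
R_0=\int p^2dp\left(\frac L3+\frac{2T}{3\epsilon}\right),\qquad
R_T=\int p^2dp\left(\frac L{3\epsilon}+\frac{2T}{3}\right).
\label{ch2}
\end{equation}
Since $\epsilon^2-q^2=1$, we have
$\overline{(\epsilon-qc)\rho_G}=L/3\epsilon+2T/3$. This checks eq.~(\ref{sr})
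at each value of $p$.

Up to a factor, eq.~(\ref{sr}) is the {\em only} linear relation among
finitely many polynomial moments of $G$ and $H$ that holds for all wave
functions. Indeed, such a relation must hold for the coefficients of $L$ and
$T$ separately at each $p$. Write it in terms of the moments in $\xi$, let $n$
be the highest power present, and let $\epsilon\to\infty$. Only two terms grow
as $\epsilon^n$. The $n$-th moment of $H$ contributes
$\epsilon^nT\,\overline{(1-c)^n(1+c)^2}/2$, whose coefficient is positive. The
$n$-th moment of $G$ contributes
\begin{equation}
\epsilon^nL\;\overline{(1-c)^nc(1+c)}
=\epsilon^nL\,\frac{2^{n+1}(1-n)}{(n+1)(n+2)(n+3)} .
\end{equation}
A nontrivial relation must therefore have $n=1$ and cannot contain
$\int dy\,\xi H$. Subtracting a multiple of eq.~(\ref{sr}) leaves a relation
with $n=0$, which must be trivial.

The full function $G(y)$ nevertheless fixes the full function $H(y)$. The
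$\delta$-function in eq.~(\ref{ker}) requires
\begin{equation}
\epsilon\ge z\equiv\tfrac12(\xi+\xi^{-1}),\qquad qc=\epsilon-\xi,\qquad
s^2=\frac{2\xi(\epsilon-z)}{\epsilon^2-1}.
\end{equation}
We regard $\hat L=m^3L/2$ and $\hat T=m^3T/2$ as functions of $\epsilon$, and
denote the kernels at $y=M_D/m-\xi$ by $G_\xi$ and $H_\xi$. With
$p^2dp=m^3q\epsilon\,d\epsilon$ we find
\begin{align}
G_\xi&=\int_z^\infty d\epsilon\left[(2\epsilon-\xi)\hat L
+\frac{2\xi(\epsilon-z)}{\epsilon^2-1}(\hat T-\epsilon\hat L)\right],
\label{Gx}\\
H_\xi&=\int_z^\infty d\epsilon\left[(2\epsilon-\xi)\hat T
+\frac{\xi(\epsilon-z)}{\epsilon^2-1}(\hat L-\epsilon\hat T)\right].
\label{Hx}
\end{align}
Eq.~(\ref{Gx}) has the form $G_\xi=2X(z)+\xi Y(z)$ with
$X=\int_z^\infty\epsilon\hat L\,d\epsilon$. The points $\xi$ and $1/\xi$ have
the same $z$, so that
\begin{equation}
X(z)=\frac{\xi G_{1/\xi}-\xi^{-1}G_\xi}{2(\xi-\xi^{-1})},\qquad
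Y(z)=\frac{G_\xi-G_{1/\xi}}{\xi-\xi^{-1}} .
\label{XY}
\end{equation}
Differentiation gives $X'=-z\hat L$ and
$Y'=\hat L-2\int_z^\infty d\epsilon\,(\hat T-\epsilon\hat L)/(\epsilon^2-1)$.
Hence
\begin{equation}
\hat L(z)=-\frac{X'}{z},\qquad
\hat T(z)=-X'+\frac{z^2-1}{2}\left(Y'+\frac{X'}{z}\right)' .
\label{inv}
\end{equation}
Eqs.~(\ref{XY}), (\ref{inv}) and (\ref{Hx}) form an exact linear map from $G$
to $H$ that contains no nuclear parameter except $M_D$.

At second order in $q$ this map involves only three moments of $G$. Let $A_n$
and $B_n$ be the moments of $G$ and $H$ with the weight
$(1-\xi)^n=(y-y_0)^n$, where $y_0=M_D/m-1$. Thus $A_1=R_1-y_0R_0$ and
$A_2=R_2-2y_0R_1+y_0^2R_0$. Put $\ell=\int p^2dp\,q^2L$ and
$\tau=\int p^2dp\,q^2T$. Up to $O(\langle q^4\rangle)$, eq.~(\ref{rho}) gives
\begin{equation}
A_1=\frac\ell6-\frac\tau3,\quad A_2=\frac\ell5+\frac{2\tau}{15},\quad
B_1=-\frac\ell6,\quad B_2=\frac\ell{15}+\frac{4\tau}{15},
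\end{equation}
and $A_3=B_3=0$. We eliminate $\ell$ and $\tau$ and set $\kappa=A_2+2A_1$:
\begin{equation}
B_0=A_0-A_1,\qquad B_1=A_1-\tfrac58\kappa,\qquad B_2=A_2-\tfrac14\kappa .
\label{AB}
\end{equation}
Suppose that $h_1^N(x/y)/|y|$ has four bounded derivatives in $y$, and expand
it about $y_0$. The Taylor remainder is $O(\langle q^4\rangle)$ because
$|1-\xi|\le2q$. Then
\begin{equation}
h_1^D(x)=\int\frac{dy}{|y|}\,G(y)\,h_1^N\!\left(\frac xy\right)
-\left[A_1+\frac\kappa8\left(x^2\frac{d^2}{dx^2}-x\frac d{dx}-3\right)\right]
h_1^N(x),
\label{loc}
\end{equation}
up to terms of order $\langle q^4\rangle$ and $(1-y_0)\langle q^2\rangle$. The
second term is the correction needed when the helicity kernel is used for
transversity.

Next we consider the light-front formulation with Melosh-rotated S and D
waves~\cite{cp,cw1,cw2}. It differs from the covariant one at order $q^2$ and
has its own sum rule. Here ${\bf p}$ is the momentum in the rest frame of the
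free pair, plus momenta are measured in units of $M_D/2$, and $y=1+t$ with
$t=vc$. The light-front helicity and transversity of the nucleon are the
on-shell matrix elements used above, divided by
$U_+^\dagger(1+\alpha_z)U_+=1+vc$. Thus
\begin{equation}
yG^{LF}=\int p^2dp\;\overline{\rho_G\,\delta(t-vc)},\qquad
yH^{LF}=\int p^2dp\;\overline{\rho_H\,\delta(t-vc)} .
\label{lf}
\end{equation}
With $\eta={\rm artanh}\,v$, the tensor factor is
\begin{equation}
R_T^{LF}=\int p^2dp\left[\frac{I}{\epsilon}L+(1-I)T\right],\qquad
I=\frac12\,\overline{\left(\frac{s^2}{1+vc}\right)}
=\frac{v-\eta/\epsilon^2}{2v^3}.
\label{RTlf}
\end{equation}
We look for a weight $K(t)=K_e+K_o$, split into even and odd parts, such that
$R_T^{LF}=\int dt\,K\,yG^{LF}$. Matching the coefficients of $T$ and $L$
requires
\begin{equation}
\frac1{v^3}\int_0^v(v^2-t^2)K_e\,dt=\epsilon(1-I),\qquad
\frac1v\int_0^v\left(tK_o+\frac{t^2}{v^2}K_e\right)dt=\frac I\epsilon .
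\label{cond}
\end{equation}
The derivatives with respect to $v$ are $\epsilon'=\epsilon^3v$,
$\eta'=\epsilon^2$ and $(v^3I)'=v\eta$. We multiply the first condition by
$v^3$ and differentiate it, and then use it in the second. This brings
eqs.~(\ref{cond}) to the equivalent form
\begin{equation}
\int_0^vK_e\,dt=\epsilon v+\frac\epsilon4(\epsilon^2v-\eta),\qquad
\int_0^vtK_o\,dt=-\epsilon v^3I-\frac\epsilon4(\epsilon^2v-\eta).
\end{equation}
One more differentiation solves them:
\begin{equation}
K_e(v)=\epsilon^3+\tfrac34\epsilon^5v^2-\tfrac14\epsilon^3v\eta,\qquad
K_o(v)=-\tfrac12\epsilon^3v-\tfrac34\epsilon^5v
+\tfrac14(\epsilon^3-2\epsilon)\eta .
\end{equation}
The integrals converge absolutely, since
$\overline{|K(vc)|}=O(\epsilon^3)$. Multiplying $K$ by $y=1+t$, we obtain the
exact light-front sum rule
\begin{equation}
\boxed{\;
R_T^{LF}=\int_{-1}^1dt\;G^{LF}(1+t)
\left[\frac{4-t-2t^2}{4(1-t^2)^{3/2}}
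-\frac{(1+2t)\,{\rm artanh}\,t}{4(1-t^2)^{1/2}}\right]\;}
\label{srlf}
\end{equation}
The weight is $1-t/2+t^2/2+\dots$, so that
\begin{equation}
R_T^{LF}=2R_0^{LF}-\tfrac32R_1^{LF}+\tfrac12R_2^{LF}+O(\langle q^4\rangle).
\end{equation}

The whole kernel is again fixed. Let ${\cal G}_e$ and ${\cal G}_o$ be the even
and odd parts of $yG^{LF}$ in $t$. Define $\lambda\,dv=Lp^2dp/2v$ and
$\mu\,dv=Tp^2dp/(2v\epsilon)$. For $t>0$, eq.~(\ref{lf}) reads
${\cal G}_o=t\int_t^1\lambda\,dv$ and
${\cal G}_e=\int_t^1[\mu+t^2(\lambda-\mu)/v^2]\,dv$. Hence
\begin{equation}
\lambda=-\left(\frac{{\cal G}_o}{t}\right)',\qquad
\mu=\lambda+t^2\left(\frac{{\cal G}_e'+\lambda}{2t}\right)',
\end{equation}
and $H^{LF}$ follows from eq.~(\ref{lf}).

Finally, we return to the covariant formulation and restore the
negative-energy waves at the spectator pole. The amplitude is
$U_+\psi+U_-\psi'$. Both spinors satisfy
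$\beta U_\pm(-{\bf p})=U_\pm({\bf p})$, so $\psi'$ has the same form as
$\psi$, with radial functions $a'$ and $b'$. These are combinations of the two
P waves of ref.~\cite{bg}. Their weight is
$P_-=\int p^2dp\,(a'^2+2b'^2)/3$, and the total norm is one. The operator
$p_2^0-{\cal H}$ is now $2EU_-U_-^\dagger$, and
\begin{equation}
U_+^\dagger\boldsymbol\Sigma U_-=-v\,\boldsymbol\sigma_\perp,\qquad
U_-^\dagger\boldsymbol\Sigma U_-
=\boldsymbol\sigma_\parallel-\boldsymbol\sigma_\perp/\epsilon .
\end{equation}
The real part of the interference term follows from eq.~(\ref{spin}) with
$T\to(ab'+a'b)/2$. Thus the remainder in eq.~(\ref{master}) is
\begin{equation}
\Delta=\frac23\int p^2dp\left[-q\,(ab'+a'b)+\epsilon\,b'^2-2a'b'\right].
\end{equation}
We use $2(ab'+a'b)^2\le(a^2+2b^2)(a'^2+2b'^2)$ together with the
Cauchy-Schwarz inequality, and
$2|\epsilon b'^2-2a'b'|\le(1+\epsilon)(a'^2+2b'^2)$. The result is
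\begin{equation}
|\Delta|\le\sqrt{2P_-\langle q^2\rangle}+(1+\epsilon_-)P_-,
\label{Pb}
\end{equation}
where $\epsilon_-$ is the mean value of $\epsilon$ in the P waves. The choice
$b=a'=0$, $b'\propto qa$ saturates the first term as $P_-\to0$.

Some restriction on the P waves is unavoidable. Multiplying the amplitude by
$\gamma_5\,\boldsymbol\sigma_2\cdot\hat{\bf p}$, where $\boldsymbol\sigma_2$
acts on the spectator, preserves its spin, parity and norm. It leaves $G$
unchanged and reverses the sign of $H$.

\section{Numerical estimates}

The size of the relativistic effects can also be bounded without choosing a
wave function. We use the positive-energy convolution. Let $P_D$ be the weight
of the D wave and let
\begin{equation}
\delta=\langle1-1/\epsilon\rangle\le E_{\rm kin}/2m,\qquad
E_{\rm kin}=\langle p^2\rangle/m .
\end{equation}
Since $(L+2T)/3=u^2-w^2/2$, eqs.~(\ref{ch2}) give
\begin{align}
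R_T&=1-\frac32P_D-\frac13\int p^2dp\,(1-1/\epsilon)\,b^2,\\
R_T-R_0&=\frac13\int p^2dp\,(1-1/\epsilon)(2ab-b^2).
\end{align}
Now $0\le b^2\le(a^2+2b^2)/2$, and
\begin{equation}
2ab-b^2=(a+b)^2-(a^2+2b^2)=\tfrac12(a^2+2b^2)-\tfrac12(a-2b)^2 .
\end{equation}
It follows that
\begin{equation}
1-\frac32P_D-\frac\delta2\le R_T\le1-\frac32P_D,\qquad
-\delta\le R_T-R_0\le\frac\delta2 .
\label{bounds}
\end{equation}

All four bounds are optimal at fixed $P_D$ and $\delta$ when
$\delta<\min(P_D,1-P_D)$, which is the realistic case. To see this, choose $r$
between these two numbers. Put the weight $r$ near the momentum at which
$1-1/\epsilon=\delta/r$, with $a=0$, $b=0$, $a=-b$ or $a=2b$, respectively.
Put the remaining weight near $p=0$ and adjust its D-wave fraction to
reproduce $P_D$.

For the Argonne $v_{18}$ potential the published values are $P_D=5.76\%$ and
$E_{\rm kin}=19.8$~MeV~\cite{av18}. Then $\delta\le0.0106$ and
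\begin{equation}
0.9083\le R_T\le0.9136 .
\end{equation}
In this approximation every wave function with $P_D>5.7\%$ falls below the
range $0.93\pm0.015$ of ref.~\cite{uhk}.

Our results also correct the $x$ dependence found in ref.~\cite{uhk}. The
kernel there was built from $\beta\Sigma_z$ with the spin along $z$. By
eq.~(\ref{ch}) it has the correct integral, but this Dirac structure defines
the twist-three function $h_L$~\cite{jj}. Its density is $Lc^2/\epsilon+Ts^2$,
so at order $q^2$ its second moment about $y_0$ is $A_2$, the same as for $G$.
For the twist-two kernel, eq.~(\ref{AB}) gives instead
$B_2=\frac34A_2-\frac12(R_0-R_T)$. Equal tensor and axial factors thus imply
that the Fermi smearing of $h_1$, measured by this moment, is one quarter
weaker than that of $g_1$.

The accuracy of the sum rules is limited by the convolution approximation
itself. For $\langle q^2\rangle=0.021$, the leading term of eq.~(\ref{Pb}) is
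$0.002$ at $P_-=10^{-4}$ and $0.0065$ at $P_-=10^{-3}$. In the worst case the
P waves are therefore comparable with the relativistic effects in
eq.~(\ref{bounds}). A full Bethe-Salpeter amplitude also contributes to
$\Delta$ away from the spectator pole, and we have not bounded that part. For
the amplitude of ref.~\cite{uhk}, the exact identity (\ref{master}) and the
two published charges predict $R_1+\Delta=0.9200$, up to rounding.

Off-shell deformation of the nucleon, two-body currents and the additional
light-front components of the wave function~\cite{cao} are outside our
treatment. The sum rules are thus not theorems of QCD. They replace the model
error of the wave function by the error of the helicity moments, and will
sharpen the value of $R_T$ only when those moments are known to better than a
percent.

\section{Summary}

The nuclear effects in the transversity of the deuteron have been related to
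those in its helicity distribution, for arbitrary S and D waves. The results
are:
\begin{enumerate}
\item In the positive-energy convolution the tensor charge obeys the sum rule
(\ref{sr}) to all orders in the nucleon velocity. It is the only universal
linear relation among finitely many polynomial moments of the two kernels. Its
exact light-front counterpart is eq.~(\ref{srlf}).
\item In both formulations the helicity kernel determines the whole
transversity kernel in closed form. At order $p^2/m^2$ the covariant result
reduces to eq.~(\ref{loc}) for $h_1^D(x)$.
\item For a general Bethe-Salpeter amplitude the correction to the sum rule is
the single matrix element in eq.~(\ref{master}). Its negative-energy part at
the spectator pole is bounded by eq.~(\ref{Pb}).
\item The tensor factor and its difference from the axial factor satisfy the
optimal bounds (\ref{bounds}).
\end{enumerate}

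\end{document}
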